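# Random walk Metropolis on arbitrary smooth targets: diffusion limit, sharp spectral gap and cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a diffusion limit for the random walk Metropolis algorithm for every target whose log-density has bounded Hessian. No independence, convexity or isoperimetry is assumed. The limit holds in operator norm, uniformly in time, and determines the spectral gap with relative error $O(d^{-1/2})$. The limiting diffusion is slower along the gradient of the log-density than across it. As a result, the acceptance rate $0.234$ does not in general maximize the rate of convergence. For well-conditioned targets the optimal rate lies between $0.234$ and $0.355$, every value in this range occurs, and the standard Gaussian has optimum $0.355$. For strongly log-concave targets with a third-derivative bound, we also prove total variation cutoff from cold starts.

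## 1. Introduction and results

Let $\pi\propto e^{-U}$ be a probability measure on $\mathbb R^d$. From $x$, the random walk Metropolis chain (RWM) proposes $x+\sigma z$, with $z$ standard Gaussian, and accepts with probability
$$\alpha_x(z)=\alpha\big(U(x+\sigma z)-U(x)\big),\qquad \alpha(t)=1\wedge e^{-t}.$$
Let $P$ be its kernel. We ask how many steps the chain needs when $d$ is large, and how $\sigma$ should be chosen.

### 1.1 Previous work

*Scaling limits* give exact constants for structured targets. Roberts, Gelman and Gilks [18] showed that, for product targets, one coordinate converges to a Langevin diffusion whose speed is maximal at acceptance rate $0.234$. This was extended to Gibbs fields [5], inhomogeneous products [4] and changes of measure from a Gaussian (Mattingly, Pillai and Stuart [12]). Yang, Roberts and Rosenthal [22] allow more general dependence under sparsity and third-derivative conditions. There are also Dirichlet form versions [13, 23] and nonstationary versions [9, 10]. These results follow fixed observables for $O(d)$ steps. They do not determine the spectral gap or the total variation mixing time, even for product targets.

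*Conductance bounds* cover general targets but lose the constants. If $\rho\le\nabla^2U\le1$, Andrieu, Lee, Power and Wang [2] prove
$$1.972\cdot10^{-4}\,\rho\,\sigma^2e^{-2\sigma^2d}\le \operatorname{Gap}(P)\le\sigma^2/2,$$
and $O(d\log d)$ mixing from suitable starts. See [11, 17] for extensions. For the standard Gaussian with the classical tuning, the two sides differ by a factor above $10^8$. Sharp eigenvalue asymptotics for Metropolis chains are known in fixed dimension [7].

*Cutoff* is known for nonnegatively curved diffusions [19], the proximal sampler [14, 15] and independence samplers [6]. I know of no cutoff theorem for RWM on $\mathbb R^d$.

### 1.2 The diffusion limit

Throughout, we assume:

**(S)** $U\in C^2$, $\|\nabla^2U\|_{\rm op}\le1$, and the absolute values of the eigenvalues of $\nabla^2U$ sum to at most $d_*$.

Any bounded Hessian can be normalized in this way by rescaling, and $d_*=d$ is always allowed.

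Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $\ell\ge0$ put
$$a(\ell)=2\Phi(-\ell/2),\qquad b(\ell)=\int_{\mathbb R}w^2\varphi(|w|+\ell/2)\,dw=(1+\ell^2/4)\,a(\ell)-\ell\varphi(\ell/2).$$
Both functions decrease, and $0<b\le a\le1$. For $p\in\mathbb R^d$ let $\hat p=p/|p|$, with $\hat 0=0$, and set
$$A(p)=a(|p|)\,(\mathrm{Id}-\hat p\hat p^{\top})+b(|p|)\,\hat p\hat p^{\top}.$$
Fix $M\ge1$ and let $R=4\sqrt M$. From now on $p=p(x)=\sigma\nabla U(x)$, and $\bar p$ is its projection onto the ball of radius $R$. Let $H$ be the self-adjoint operator on $L^2(\pi)$ with Dirichlet form
$$\mathcal E(g)=\int\nabla g\cdot A(\bar p)\nabla g\,d\pi .$$

**Theorem 1.** *There are $C,\sigma_0>0$, depending only on $M$, such that the following hold under (S) whenever $\sigma\le\sigma_0$ and $\sigma^2d_*\le M$.*

*(a) For every $n\ge1$,*
$$\big\|P^n-e^{-n\sigma^2H/2}\big\|_{L^2(\pi)\to L^2(\pi)}\le C(\sigma+n^{-1/2}).$$

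*(b) $\operatorname{Gap}(P)=\frac{\sigma^2}{2}\operatorname{Gap}(H)\,(1+\theta)$ for some $|\theta|\le C\sigma$.*

*(c) For every centered $f\in L^2(\pi)$, the asymptotic variance $\operatorname{var}_P(f)$ of the ergodic averages is finite exactly when $\langle f,H^{-1}f\rangle$ is. In that case*
$$\big|\tfrac{\sigma^2}{4}\operatorname{var}_P(f)-\langle f,H^{-1}f\rangle\big|\le C\sigma\big(\langle f,H^{-1}f\rangle+\|f\|^2\big).$$

The error in (b) is relative, so the result also covers multimodal targets with exponentially small gaps. The targets of [12] satisfy (S) after whitening and rescaling. Classical limits involve only $a$ because a fixed coordinate is nearly orthogonal to $\nabla U$. A related dependence of speed on direction was recently found for a different sampler on spheres [20].

### 1.3 Optimal tuning

Let $\mathcal I=\int|\nabla U|^2d\pi$ and $\ell=\sigma\sqrt{\mathcal I}$. Let $H_\ell$ be the operator with form
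$$\mathcal E_\ell(g)=\int\Big(a(\ell)|\nabla g|^2-(a(\ell)-b(\ell))(\hat p\cdot\nabla g)^2\Big)d\pi .$$
There are two speeds, $h_\perp=\ell^2a(\ell)$ and $h_\parallel=\ell^2b(\ell)$. Their unique maximizers are
$$\ell_\perp\approx2.381,\quad a(\ell_\perp)\approx0.234,\qquad\text{and}\qquad \ell_\parallel\approx1.851,\quad a(\ell_\parallel)\approx0.355 .$$

**Theorem 2.** *Fix $\rho>0$. Consider targets on $\mathbb R^d$, $d\to\infty$, satisfying (S) and the log-Sobolev inequality $\operatorname{Ent}_\pi(g^2)\le\frac2\rho\int|\nabla g|^2d\pi$.*

*(a) For bounded $\ell$, the mean acceptance rate is $a(\ell)+O(\sigma)$, and Theorem 1 holds with $H_\ell$ in place of $H$. The constants depend on $\rho$ and the bound on $\ell$.*

*(b) If $\sigma$ maximizes $\operatorname{Gap}(P)$ over $(0,\infty)$ up to a factor $1-o(1)$, then every limit point of the acceptance rate lies in $[a(\ell_\perp),a(\ell_\parallel)]$. For large $d$, the choice $\ell=2.1$, with acceptance rate about $0.29$, attains at least $97\%$ of the optimal gap.*

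*(c) Let $\pi=\nu_0\otimes\nu^{\otimes(d-k)}$, where $\nu\propto e^{-v}$ on $\mathbb R$ and $\nu_0$ on $\mathbb R^k$ are fixed. Let $\lambda_0$ be the inverse Poincaré constant of $\nu_0$, with $\lambda_0=\infty$ if $k=0$. For fixed $\ell>0$,*
$$2\mathcal I\operatorname{Gap}(P)\to\ell^2\min\{a\lambda_0,\gamma\},\qquad \gamma=\inf_g\frac{a\,\nu(g'^2)-(a-b)\,\nu(g'v')^2/\nu(v'^2)}{\operatorname{Var}_\nu g}.$$

*(d) For the standard Gaussian, $2d\operatorname{Gap}(P)\to\min\{h_\perp,2h_\parallel\}$, which is maximal exactly at $\ell_\parallel$. Every rate in $[a(\ell_\perp),a(\ell_\parallel)]$ is the optimum for some sequence of Gaussian targets.*

### 1.4 Burn-in

Burn-in, and its dependence on the proposal scale, is raised as an open question in [12]. Let
$$t_x(\varepsilon)=\min\{n:\|P^n(x,\cdot)-\pi\|_{\rm TV}\le\varepsilon\},\qquad B_K=\{|x|\le K\sqrt d\}.$$

**Theorem 3.** *Fix $\rho\in(0,1]$, $M\ge2/\sqrt\rho$ and $\varepsilon\in(0,\frac12)$. Suppose that $U\in C^3$ is minimal at $0$ and*
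$$\rho\le\nabla^2U\le1,\qquad|\nabla\Delta U|\le M\sqrt d,\qquad M^{-1}\le\sigma^2d\le M.$$
*There are $c,C>0$, depending only on $\rho$ and $M$, such that for large $d$,*
$$t_x(\varepsilon)-t_x(1-\varepsilon)\le Cd\log\log d\qquad(x\in B_M),$$
$$cd\log d\le\sup_{x\in B_M}t_x(1-\varepsilon)\le\sup_{x\in B_M}t_x(\varepsilon)\le Cd\log d .$$
*Thus RWM has cutoff from the worst start in $B_M$. For the standard Gaussian and $x\in B_M$,*
$$t_x(\varepsilon)=d\max\Big\{\frac{2\log_+|x|}{h_\perp},\ \frac{\log_+\big(||x|^2-d|/\sqrt d\big)}{h_\parallel}\Big\}+O(d\log\log d).$$

So for the standard Gaussian, the rate $0.355$ also minimizes burn-in, both from the mode and from the worst start. For other targets we do not identify the cutoff location.

The bound on $\nabla\Delta U$ holds if $\nabla^2U$ is $M$-Lipschitz in Hilbert–Schmidt norm. Examples are products with bounded third derivative, and logistic regression with a Gaussian prior and a design of bounded operator norm.

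## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2(\pi)$ norm, using Hilbert–Schmidt norms for matrices, and put $\|V\|_W^2=\|V\|^2+\|\nabla V\|^2$. Expectation over $z$ is $\mathbb E$, and $|F|_k=(\mathbb E|F|^k)^{1/k}$. In Sections 2 and 3, constants depend only on $M$, and $\sigma$ is small. By (S),
$$\|\nabla p\|_{\rm op}\le\sigma,\qquad\|\nabla p\|_{\rm HS}^2\le M,\qquad\sigma^2|\Delta U|\le M .$$

Let $\nabla^*V=-\operatorname{div}V+\nabla U\cdot V$ and $L=\nabla^*\nabla$. The space $C_c^\infty$ is a core for $L$ [21]. For compactly supported Lipschitz fields, integration by parts gives
$$\langle\nabla^*V,\nabla^*V'\rangle=\int\Big(\sum_{i,j}\partial_iV_j\,\partial_jV'_i+V\cdot\nabla^2U\,V'\Big)d\pi,\qquad\text{so}\qquad\|\nabla^*V\|\le\|V\|_W.\tag{1}$$

Put $u=|p|/2$, $B(p)=u\hat p\hat p^\top$ and $a_2=2(\varphi(u)-u\Phi(-u))$. Then
$$A=a\,\mathrm{Id}-a_2B.\tag{2}$$
Both $A(\bar p)$ and $B(\bar p)$ are bounded and Lipschitz in $p$ for the operator norm, with constants independent of $d$. If $F$ is either matrix, then $|(\partial_jF)V|\le C|\partial_jp||V|$. Summing squares over $j$ gives
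$$\|\nabla(FV)-F\nabla V\|\le C\|V\|.\tag{3}$$

**Lemma 4.** *We have $\operatorname{Dom}H=\operatorname{Dom}L$, and on this domain $\|\nabla g\|_W\le C(\|Hg\|+\mathcal E(g)^{1/2})$.*

*Proof.* Let $g\in C_c^\infty$. By (1) and (3), $\|Hg\|\le C\|\nabla g\|_W$ and
$$\|Hg\|\,\|\nabla g\|_W\ge\langle Hg,Lg\rangle\ge b(R)\|\nabla g\|_W^2-C\|\nabla g\|\,\|\nabla g\|_W .$$
This gives the estimate. The same argument applies uniformly to $H^{(t)}=(1-t)L+tH$, $0\le t\le1$, and the estimates extend to $\operatorname{Dom}L$ by closure.

Thus the maps $1+H^{(t)}:\operatorname{Dom}L\to L^2$ are bounded and uniformly bounded below. The map at $t=0$ is onto. By the method of continuity, so is the map at $t=1$. Since $1+H$ is injective on $\operatorname{Dom}H$, the domains agree. ∎

Write
$$U(x+\sigma z)-U(x)=p\cdot z+q(x,z),\qquad\mu(x)=\mathbb Eq,\qquad r=\mu-|p|^2/2 .$$

**Lemma 5.** *Uniformly in $x$ and $|t|\le1$,*
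$$|\mu|\le M/2,\quad|\mathbb E\nabla U(x+t\sigma z)-\nabla U(x)|\le C,\quad|q-\mu|_8\le C\sigma,\quad\mathbb Ee^{4|q(x,tz)|}\le C .$$

*Proof.* It suffices to take $t=1$, since we may replace $\sigma$ by $|t|\sigma$. Gaussian integration by parts gives
$$\mu(x)=\sigma^2\int_0^1t\,\mathbb E\Delta U(x+t\sigma z)\,dt,\tag{4}$$
so $|\mu|\le M/2$. Also $\|\nabla^2\mu\|_{\rm op}\le2$, so Taylor's formula with a unit step gives $|\nabla\mu|\le M+1$. This is the second claim, because $\nabla\mu=\mathbb EG$ for $G(z)=\nabla U(x+\sigma z)-\nabla U(x)$.

The Gaussian Poincaré inequality gives $\mathbb E|G-\mathbb EG|^2\le M$. Since $|G|$ is $\sigma$-Lipschitz, Gaussian concentration gives $\mathbb Ee^{|G|^2}\le C$. Finally, $\nabla_zq=\sigma G$, so the Maurey–Pisier inequality [16] gives
$$\mathbb E\Psi(q-\mu)\le\mathbb E\Psi(2\sigma G(z)\cdot z')$$
for even convex $\Psi$ and an independent standard Gaussian $z'$. Take $\Psi(t)=t^8$ and $\Psi(t)=\cosh4t$. ∎

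Classical scaling limits show that $r$ is small by a law of large numbers. The following weighted inequalities replace that step and need no structure.

**Lemma 6.** *Whenever $\|\theta\|_W<\infty$,*
$$\big\|\theta\,|p|\,1_{|p|\ge R-1}\big\|+\big\|\theta\,r\,1_{|p|\le R}\big\|\le C\sigma\|\theta\|_W .$$

*Proof.* By density, assume $\theta\in C_c^\infty$. For compactly supported Lipschitz $\psi$,
$$\int\psi^2(|\nabla U|^2-\Delta U)\,d\pi=2\int\psi\nabla\psi\cdot\nabla U\,d\pi.$$
Hence $\|\psi p\|^2-M\|\psi\|^2\le2\sigma\|\psi p\|\|\nabla\psi\|$. If $\psi$ vanishes where $|p|\le2\sqrt M$, this gives $\|\psi p\|\le\frac83\sigma\|\nabla\psi\|$. Take $\psi=\theta\chi(|p|)$, where the cutoff $\chi$ rises linearly from $0$ to $1$ on $[2\sqrt M,3\sqrt M]$. This bounds the first term.

For the second term, set $Z(x)=\sigma\int_0^1t\,\mathbb E\nabla U(x+t\sigma z)\,dt$. Then $|Z-p/2|\le C\sigma$ by Lemma 5, $\|\nabla Z\|_{\rm HS}\le\sqrt M$, and $\sigma\operatorname{div}Z=\mu$ by (4). Therefore
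$$\psi r=\psi\,p\cdot(Z-p/2)-\sigma\nabla^*(\psi Z)-\sigma\nabla\psi\cdot Z .$$
Take $\psi=\theta\min\{1,(R+1-|p|)_+\}$. By (1), each term on the right has norm at most $C\sigma\|\theta\|_W$. ∎

## 3. Proof of Theorem 1

Put $Df(x,z)=(f(x+\sigma z)-f(x))/\sigma$. The operator $H_P=2(1-P)/\sigma^2$ has form
$$\mathcal E_P(f,g)=\int\mathbb E[\alpha_x\,Df\,Dg]\,d\pi.$$
The main estimate requires no regularity of $f$.

**Proposition 7.** *For $f\in L^2(\pi)$ and $g\in\operatorname{Dom}H$,*
$$|\mathcal E_P(f,g)-\langle f,Hg\rangle|\le C\sigma\,\mathcal E_P(f)^{1/2}\|\nabla g\|_W .$$

*Proof.* By density, take $f$ bounded and $g\in C_c^\infty$. Put $V=\nabla g$. For a function $F(x,z)$, write $[F]=\int\mathbb E[F\,Df]\,d\pi$. Call $F$ *negligible* if $|[F]|\le C\sigma\mathcal E_P(f)^{1/2}\|V\|_W$. By Cauchy–Schwarz, it is enough that
$$\int\mathbb E[F^2/\alpha_x]\,d\pi\le C\sigma^2\|V\|_W^2.\tag{5}$$
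Since $1/\alpha_x\le e^{|p\cdot z|+|q|}$, Lemma 5 gives
$$\mathbb E[F^2/\alpha_x]\le C|F|_4^2\qquad\text{where }|p|\le R.\tag{6}$$

**Step 1: linearizing $Dg$.** Let $x_t=x+t\sigma z$ for $0\le t\le1$. We claim that
$$\int\mathbb E[\alpha_xF(x_t,z)^2]\,d\pi\le C\int|F(x,\cdot)|_4^2\,d\pi.\tag{7}$$
Indeed, with $y=x_t$,
$$\pi(x)\alpha_x\le\pi(x)^{1-t}\pi(x_1)^t=\pi(y)\exp\{-(1-t)q(y,-tz)-tq(y,(1-t)z)\}.$$
Change variables from $x$ to $y$ at fixed $z$, and apply Cauchy–Schwarz and Lemma 5.

Let $\theta=\bar p\cdot V$. Taylor's formula and $\sigma\Delta g=p\cdot V-\sigma Lg$ give
$$Dg-V\cdot(z+\bar p/2)=\int_0^1(1-t)\Big\{\big[\sigma(z^\top\nabla^2g\,z-\Delta g)-\sigma Lg+(p-\bar p)\cdot V\big](x_t)+\sigma\int_0^tz\cdot\nabla\theta(x_s)\,ds\Big\}dt .$$
The four terms are controlled as follows:

- $|z^\top\nabla^2g\,z-\Delta g|_4\le C\|\nabla^2g\|_{\rm HS}$, by diagonalizing the Hessian;
- $\|Lg\|\le\|V\|_W$, by (1);
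- $\|(p-\bar p)\cdot V\|\le C\sigma\|V\|_W$, by Lemma 6 applied to $|V|$;
- $\|\nabla\theta\|\le C\|V\|_W$.

By (7) and Minkowski's inequality, $\alpha_xDg-F_1$ satisfies (5), where
$$F_1=\alpha_x\,V\cdot(z+\bar p/2).$$

**Step 2: local averages of $f$.** For a kernel $k(p,z)$, set
$$T_kf(x)=\mathbb E[k(p(x),z)f(x+\sigma z)],\qquad\partial^*k=zk-\nabla_zk .$$
If $\mathbb Ek(p,z)$ does not depend on $p$, then
$$\nabla T_kf=\mathbb E\big[(\partial^*k+\sigma^2\nabla^2U\,\nabla_pk)\,Df\big].\tag{8}$$
To see this, write $T_kf$ as an integral over $y=x+\sigma z$ and differentiate its kernel in $x$. The derivative integrates to zero, so $f(y)$ may be replaced by $f(y)-f(x)$. Where we use them, our kernels are locally Lipschitz, differentiable for almost every $z$, and of polynomial growth in $z$ together with their derivatives. This justifies the differentiation.

Let
$$k_0=\frac{(1-p\cdot z)_+}{\mathbb E(1-p\cdot z)_+},\qquad T=T_{k_0}.$$
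The denominator is $1$-Lipschitz in $p$ and at least $(1+|p|)/4$. So for every unit vector $e$ and every $p$, the functions $k_0$, $e\cdot\partial^*k_0$ and $e\cdot\nabla_pk_0$ are bounded in $|\cdot|_4$. They vanish when $p\cdot z>1$, and elsewhere $1/\alpha_x\le e^{1+|q|}$. Using $Tf-f=\sigma\mathbb E[k_0Df]$, (8) and Cauchy–Schwarz, we obtain
$$\|Tf-f\|\le C\sigma\mathcal E_P(f)^{1/2},\qquad\|\nabla Tf\|\le C\mathcal E_P(f)^{1/2}.\tag{9}$$

We may therefore replace $\langle f,Hg\rangle$ by $\langle Tf,Hg\rangle=\int A(\bar p)V\cdot\nabla Tf\,d\pi$. By (8), this equals $[F_0]$ up to a negligible term, where
$$F_0=A(\bar p)V\cdot\partial^*k_0 .$$
It remains to show that $F_1-F_0$ is negligible.

**Step 3: localization.** Everywhere, $\mathbb E[(F_1-F_0)^2/\alpha_x]\le C|V|^2$. By Lemma 6, the part where $|p|>R$ is negligible.

On $\{|p|\le R\}$, let $k_1=\alpha(p\cdot z+|p|^2/2)$. Then $|\alpha_x-k_1|\le|q-\mu|+|r|$. By (6) and Lemmas 5 and 6, we may replace $F_1-F_0$ there by
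$$F_2=V\cdot\big(k_1(z+p/2)-A(p)\partial^*k_0\big).$$
Each of $|k_1-1|_8$, $|k_0-1|_8$, $|\nabla_zk_0|$ and $\|A-\mathrm{Id}\|_{\rm op}$ is at most $C|p|$. Hence $|F_2|_4\le C|p||V|$.

Let $\chi$ be the piecewise linear function of $|p|$ that equals $1$ on $[2\sigma,R-1]$ and vanishes outside $[\sigma,R]$. Then $|\nabla_x\chi|\le1$. The function $(1-\chi)F_21_{|p|\le R}$ is negligible: use the last bound where $|p|\le2\sigma$, and Lemma 6 where $|p|\ge R-1$. Only $\chi F_2$ remains.

**Step 4: a divergence identity.** The function $\chi F_2$ is not small, but we can integrate it by parts. Let $w=\hat p\cdot z+u$, and let $z_\perp$ be the component of $z$ orthogonal to $p$. Then
$$z+p/2=z_\perp+w\hat p,\qquad k_1=\frac{\varphi(|w|+u)}{\varphi(w-u)}.$$
Define
$$k_2=\frac{\Phi(-|w|-u)}{\varphi(w-u)}.$$
We have $\mathbb Ek_1=a$ and $\mathbb Ek_2=a_2$. If $\varphi_d$ is the standard Gaussian density on $\mathbb R^d$, then $\varphi_d\,\partial^*k=-\nabla_z(\varphi_dk)$. Therefore
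$$\partial^*k_1=k_1(z+p/2)+u\operatorname{sgn}(w)k_1\hat p,\qquad\hat p\cdot\partial^*k_2=\operatorname{sgn}(w)k_1 .$$
Thus $k_1(z+p/2)=\partial^*k_1-B\partial^*k_2$. Put
$$\tilde k_1=k_1-ak_0,\quad\tilde k_2=k_2-a_2k_0,\quad V_1=\chi V,\quad V_2=-\chi BV.$$
By (2) and (3),
$$\chi F_2=V_1\cdot\partial^*\tilde k_1+V_2\cdot\partial^*\tilde k_2,\qquad\mathbb E\tilde k_i=0,\qquad\|V_i\|_W\le C\|V\|_W .$$

The Mills ratio $m(t)=\Phi(-t)/\varphi(t)$ is bounded and Lipschitz on $[0,\infty)$, and $k_2=k_1m(|w|+u)$. Hence, for $\sigma\le|p|\le R$ and unit $e$,
$$|\tilde k_i|_4\le C,\qquad|e\cdot\nabla_p\tilde k_i|_4\le C/|p|\le C/\sigma .$$
So the second term of (8), paired with $V_i$, is negligible. Up to this error,
$$[V_i\cdot\partial^*\tilde k_i]=\int V_i\cdot\nabla T_{\tilde k_i}f\,d\pi=\langle\nabla^*V_i,T_{\tilde k_i}f\rangle .$$
Since $\tilde k_i$ has mean zero, $T_{\tilde k_i}f=\sigma\mathbb E[\tilde k_iDf]$. By (6), its $L^2$ norm on $\{\sigma\le|p|\le R\}$ is at most $C\sigma\mathcal E_P(f)^{1/2}$. By (1), $\|\nabla^*V_i\|\le C\|V\|_W$. Thus $\chi F_2$ is negligible. ∎

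**Lemma 8.** *Let $H'\ge0$ be self-adjoint, with form $\mathcal E'$ and $\operatorname{Dom}H\subset\operatorname{Dom}\mathcal E'$. Suppose that $\delta\le\frac14$ and*
$$|\mathcal E'(f,g)-\langle f,Hg\rangle|\le\delta\,\mathcal E'(f)^{1/2}\big(\|Hg\|+\mathcal E(g)^{1/2}\big)$$
*for all $f\in\operatorname{Dom}\mathcal E'$ and $g\in\operatorname{Dom}H$. Then, for $s,t>0$ and $h\in L^2(\pi)$,*
$$|\langle h,(s+H')^{-1}h\rangle-\langle h,(s+H)^{-1}h\rangle|\le2\delta\big(\langle h,(s+H)^{-1}h\rangle+\|h\|^2\big),\tag{10}$$
$$\|e^{-tH'}-e^{-tH}\|\le C\delta(1+t^{-1/2}).\tag{11}$$

*Proof.* Put $f=(s+H')^{-1}h$, $g=(s+H)^{-1}h$, $X=\langle h,f\rangle$ and $Y=\langle h,g\rangle$. Then $Y-X=\mathcal E'(f,g)-\langle f,Hg\rangle$, so
$$|X-Y|\le\delta\sqrt X(\|h\|+\sqrt Y)\le\delta|X-Y|+\tfrac32\delta(Y+\|h\|^2).$$
This gives (10).

For complex $s$ with $|\arg s|\le135^\circ$, use the same identity with $f=(\bar s+H')^{-1}h'$ and arbitrary $h'$. The spectral theorem gives
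$$\|(s+H')^{-1}-(s+H)^{-1}\|\le C\delta(|s|^{-1/2}+|s|^{-1}).$$
Integrating against $e^{ts}$ along the boundary of $\{|\arg s|\le135^\circ,\ |s|\ge1/t\}$ gives (11). ∎

*Proof of Theorem 1.* By Proposition 7 and Lemma 4, Lemma 8 applies to $H'=H_P$ with $\delta=C\sigma$.

(a) The operator $P$ is nonnegative. Its rejection part is a nonnegative multiplier, and its acceptance part has as kernel the product of $\min\{\pi(x),\pi(y)\}$ and a Gaussian kernel, both positive semidefinite. Hence $\|P^n-e^{-n(1-P)}\|\le1/n$. Apply (11) with $t=n\sigma^2/2$.

(c) Let $s\downarrow0$ in (10), and use $\operatorname{var}_P(f)=2\langle f,(1-P)^{-1}f\rangle-\|f\|^2$.

(b) By (1), $\|\partial_1U\|\le1$. So for Lipschitz $g\in L^2(\pi)$,
$$\int\partial_1g\,d\pi=\int(g-\pi g)\,\partial_1U\,d\pi\le(\operatorname{Var}_\pi g)^{1/2}.\tag{12}$$
Taking truncations of $x_1$ shows that $\operatorname{Gap}(H)\le\operatorname{Gap}(L)\le1$. Now take suprema over centered unit vectors in (10), and let $s\downarrow0$. The gaps of $H_P$ and $H$ vanish together, and otherwise $|\operatorname{Gap}(H)/\operatorname{Gap}(H_P)-1|\le4\delta$. ∎

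## 4. Proof of Theorem 2

The log-Sobolev inequality implies $\operatorname{Gap}(L)\ge\rho$. It also implies $\pi(F-\pi F\ge t)\le e^{-\rho t^2/2}$ for $1$-Lipschitz $F$ [3]. Recall the entropy inequality
$$\int\theta^2G\,d\pi\le\operatorname{Ent}_\pi(\theta^2)+\|\theta\|^2\log\int e^Gd\pi.\tag{13}$$
Taking $G=\rho(F-\pi F)^2/(4\operatorname{Lip}(F)^2)$ gives
$$\|\theta F\|\le(\|F\|+C\operatorname{Lip}F)\,\|\theta\|_W.\tag{14}$$
The identity in (12) gives $\operatorname{Var}_\pi x_i\ge1$ and $\rho d\le\mathcal I\le d$. Thus Theorem 1 applies for bounded $\ell$, with any $M\ge\max\{1,\ell^2/\rho\}$.

**(a)** The function $|p|$ is $\sigma$-Lipschitz and $\|p\|=\ell$. So the Poincaré inequality gives $\||p|-\ell\|\le C\sigma$. The coefficient matrices of $\mathcal E$ and $\mathcal E_\ell$ differ by at most $C||p|-\ell|$. By (14),
$$|\mathcal E_\ell(f,g)-\mathcal E(f,g)|\le C\sigma\|\nabla f\|\,\|\nabla g\|_W.\tag{15}$$
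Hence Lemma 8 applies to $H'=H_\ell$, and the conclusions of Theorem 1 transfer.

For the acceptance rate, $|\mathbb E\alpha_x-a(|p|)|\le C\sigma+|r|$. Lemma 6 with $\theta=1$ gives $\int|r|\,d\pi\le C\sigma$, because $|r|\le|p|^2$ where $|p|>R$.

**(b)** Let $\Gamma(\ell)=\ell^2\operatorname{Gap}(H_\ell)$, so that $\rho h_\parallel\le\Gamma\le\ell^2$. By (a), $2\mathcal I\operatorname{Gap}(P)=(1+o(1))\Gamma(\ell)$, uniformly for bounded $\ell$.

To exclude large $\ell$, split space by a hyperplane orthogonal to $y$. Concentration gives $\int\min\{\pi(x),\pi(x+y)\}\,dx\le2e^{-\rho|y|^2/8}$. Testing the gap on each coordinate and summing, we get for $d\ge2$
$$\mathcal I\operatorname{Gap}(P)\le\mathbb E\big[\sigma^2|z|^2e^{-\rho\sigma^2|z|^2/8}\big]\le C(1+\rho\sigma^2/8)^{-d/2}\le\frac{C}{1+\rho\ell^2/16}.$$
So nearly optimal values of $\ell$ stay in a compact subset of $(0,\infty)$.

The direction $\hat p$ does not depend on $\sigma$. Therefore
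$$\ell'^2\mathcal E_{\ell'}\ge\min\Big\{\frac{h_\perp(\ell')}{h_\perp(\ell)},\frac{h_\parallel(\ell')}{h_\parallel(\ell)}\Big\}\,\ell^2\mathcal E_\ell.\tag{16}$$
By Prékopa's theorem, $a$ and $b$ are log-concave, so both speeds are strictly log-concave. If $\ell\notin[\ell_\parallel,\ell_\perp]$, moving to the nearer endpoint thus multiplies $\Gamma$ by at least a factor that exceeds $1$ and is independent of $d$. This proves the first claim.

For the second, evaluation gives $h_\perp(2.1)\approx1.295$ and $h_\parallel(2.1)\approx0.594$. The maxima are approximately $1.326$ and $0.608$. Both ratios exceed $0.97$, and (16) applies.

**(c)** We show that $\operatorname{Gap}(H_\ell)\to\min\{a\lambda_0,\gamma\}$. For the upper bound, test on functions of the first $k$ coordinates and on $G=\sum_{i>k}g(x_i)$. In the second case use $\|\hat p\cdot\nabla G\|^2\ge(\int\nabla G\cdot\nabla U\,d\pi)^2/\mathcal I$.

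For the lower bound, choose a centered unit vector $G$ in the spectral subspace of $H$ for $[0,\operatorname{Gap}(H)+\sigma]$. By Lemma 4 and (15),
$$\|\nabla G\|_W\le C,\qquad\mathcal E_\ell(G)\le\operatorname{Gap}(H_\ell)+o(1).$$
Let $\psi$ be $v'$ clipped to $[-d^{1/4},d^{1/4}]$, so that $\psi\to v'$ in $L^2(\nu)$. Put $Z=\mathcal I^{-1/2}(0,\psi(x_{k+1}),\dots,\psi(x_d))$. Then
$$|\hat p-Z|\le||p|-\ell|/\ell+|\mathcal I^{-1/2}\nabla U-Z|.$$
The right side has $L^2$ norm and Lipschitz constant $o(1)$. By (14), $\|(\hat p-Z)\cdot\nabla G\|\to0$.

For $i>k$, let $E_i$ integrate out $x_i$, and put $Y_i=(1-E_i)[\psi(x_i)\partial_iG]$. Then $\langle Y_i,Y_j\rangle=\langle(1-E_j)Y_i,(1-E_i)Y_j\rangle$. Applying the Poincaré inequality in $x_j$ for $j\ne i$ gives
$$\Big\|\sum_iY_i\Big\|^2\le\sum_{i,j}\|(1-E_j)Y_i\|^2\le d^{1/2}\big(\|\nabla G\|^2+\rho^{-1}\|\nabla^2G\|^2\big)=o(d).$$
Also $\sum_i\|E_i[(\psi-v')(x_i)\partial_iG]\|^2\le\nu((\psi-v')^2)\|\nabla G\|^2\to0$. Since $\mathcal I/d\to\nu(v'^2)$, Cauchy–Schwarz yields
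$$\|\hat p\cdot\nabla G\|^2\le\sum_{i>k}\frac{\|E_i[v'(x_i)\partial_iG]\|^2}{\nu(v'^2)}+o(1).$$
Apply the definition of $\gamma$ in each variable $x_i$, and that of $\lambda_0$ in the first block. Tensorization of variance gives $\mathcal E_\ell(G)\ge\min\{a\lambda_0,\gamma\}-o(1)$. By (16), the convergence is locally uniform in $\ell$.

**(d)** Let $\nu=N(0,1)$, and let $c_j$ be the coefficients of $g$ in the orthonormal Hermite basis. The numerator defining $\gamma$ is $a\sum_jjc_j^2-2(a-b)c_2^2$. Hence $\gamma=\min\{a,2b\}$.

With $\nu_0=N(0,1/\lambda_0)$ and $\lambda_0\le1$, the limit in (c) is $\min\{\lambda_0h_\perp,2h_\parallel\}$. Differentiation gives $h_\parallel'=2\ell(2b-a)$. So for $\ell_*\in[\ell_\parallel,\ell_\perp]$ we may choose $\lambda_0=2b(\ell_*)/a(\ell_*)\le1$.

The two curves then meet at $\ell_*$. The first increases up to that point and the second decreases after it, so $\ell_*$ is the unique maximizer of their minimum. At $\ell_*=\ell_\parallel$ we have $\lambda_0=1$, which is the standard Gaussian. ∎

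## 5. Proof of Theorem 3

We combine concentration of the law at a fixed time with entropy regularization, following the scheme of [14, 15]. To apply it to RWM, we index the chain by accepted moves and find a distance in which it contracts.

Normalize $U(0)=0$. Constants now depend on $\rho$, $M$ and, where it appears, a fixed $K$. Strong convexity implies the log-Sobolev inequality of Section 4 [3]. We also use Talagrand's inequality $W_2(\nu',\nu)^2\le\frac2\kappa\mathrm{KL}(\nu'\|\nu)$ for $\kappa$-strongly log-concave $\nu$ [3]. We write $a=a(\ell)$ and $b=b(\ell)$.

Let $X_n$ be the chain, $N_n$ the number of acceptances by time $n$, and $Y_k$ the position after the $k$th acceptance. Restricting to $p\cdot z\le0$ shows, as in [2], that
$$\mathbb E\alpha_x\ge c_0:=\tfrac12e^{-M/2}.$$
The kernel $J(x,\cdot)$ of $Y$ is the law of $x+\sigma\zeta_x$, where $\zeta_x$ has density $\alpha_x/\mathbb E\alpha_x\le1/c_0$ relative to the standard Gaussian. It is reversible for $\tilde\pi\propto(\mathbb E\alpha_x)\pi$. In particular $\pi J^j\le\pi/c_0$ for all $j$.

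We write *w.o.p.* for "with probability $1-O(d^{-j})$ for every $j$". For $k\le d^2$, all moments of $|Y_k-Y_0|$ are polynomially bounded in $d$. So the exceptional events contribute $o(1)$ to the expectations below.

### Step 1. Decay of densities

*If $f\ge0$ is bounded, $\pi f\le1$ and $\|f\|^2\le e^s$ with $0\le s\le Kd$, then*
$$\log\|P^nf\|^2\le C+se^{-cn/d}.\tag{17}$$

We use the spectral profile argument of [8]. Suppose $\|f\|^2=e^s$, and put $g=(f-e^s/4)_+$ and $S=\{g>0\}$. Then $\|g\|^2\ge e^s/2$ and $\pi(S)\le4e^{-s}$. Apply (13) with $\theta=Tg$ and $G=s1_S$. Together with (9), this gives
$$\|g\|^2\le2\|1_STg\|^2+C\sigma^2\mathcal E_P(g)\le\frac Cs\big(\mathcal E_P(g)+\|g\|^2\big).$$
So $\mathcal E_P(f)\ge\mathcal E_P(g)\ge cs\|f\|^2$ once $s$ exceeds a constant. Then $\|Pf\|^2\le\langle f,Pf\rangle\le e^s(1-cs/d)$. Iterating proves (17).

### Step 2. Relaxation of the acceptance rate

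Put $\xi(x)=||p|-\ell|+|\mu-\ell^2/2|$. *From any start in $B_K$, w.o.p.,*
$$\xi(X_n)\le Ce^{-cn/d}+d^{-1/4}\quad(n\le d^2),\qquad|N_n-an|\le Cd\quad(n\le d^{1.1}).\tag{18}$$

By (4) and the bound on $\nabla\Delta U$, the function $\mu$ is $C\sigma$-Lipschitz. By Section 4(a), the means of $|p|$ and $\mu$ are $\ell+O(\sigma)$ and $\ell^2/2+O(\sigma)$. Hence $\pi(\xi>t)\le Ce^{-cdt^2}$.

Let $n_0=\lceil2d/c_0\rceil$. Then $N_{n_0}\ge d$ w.o.p. The conditional mean of $e^{(U(X_{n+1})-U(X_n))/2}$ is at most $2$, so w.o.p. $U(X_n)\le Cd$ for all $n\le n_0$. This gives the first bound in (18) up to time $n_0$.

Next, $J^k(x,\cdot)\le c_0^{-k}N(x,k\sigma^2\mathrm{Id})$. For $d\le k\le n_0$, the right side has Lebesgue density at most $e^{Cd}$. On $\{U\le Cd\}$, the density of $\pi$ is at least $e^{-C'd}$. So, restricted to an event that holds w.o.p., the law of $X_{n_0}$ is at most $e^{Cd}\pi$. By (17) and Cauchy–Schwarz, for $n\ge n_0$ the probability of this event together with $\xi(X_n)>t$ is at most
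$$C\exp\{Cde^{-cn/d}-cdt^2\}.$$
A union bound proves the first part of (18). The second follows from $|\mathbb E\alpha_x-a|\le C(\xi(x)+\sigma)$ and Azuma's inequality.

We record two consequences. Since $|p|\ge\sigma\rho|x|$, the chain stays in some $B_{K'}$ for $d^2$ steps w.o.p. Also, (17) and $\operatorname{Gap}(P)\ge c/d$ give $t_x(\varepsilon)\le Cd\log d$.

### Step 3. Contraction

*For $x,y\in B_K$ and $k\le d^{1.1}$,*
$$W_1(J^k(x,\cdot),J^k(y,\cdot))\le C(1+|x-y|).\tag{19}$$

With $\tau=p\cdot z+\mu$, define
$$w(x)=\frac{\mathbb E[z\alpha(\tau)]}{\mathbb E\alpha(\tau)},\qquad\beta(x)=\frac{\mathbb E[1_{\tau>0}\alpha(\tau)]}{\mathbb E\alpha(\tau)},\qquad\eta(x)=\frac{\mathbb E[\tau\alpha(\tau)]}{\mathbb E\alpha(\tau)}.$$
The denominator is at least $c_0$, and Gaussian integration by parts gives $w=-\beta p$. Since $|\mathbb E[zF]|\le|F|_2$ and $\alpha$ is $1$-Lipschitz, $w$ is $C\sigma$-Lipschitz and $|\mathbb E\zeta_x-w(x)|\le C\sigma$. Talagrand's inequality gives $W_2(\zeta_x,z)\le C$.

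Couple $\zeta_x$ and $\zeta_y$ optimally, and let primes denote values after one jump. With $Z=x-y$, for all $x$ and $y$,
$$\mathbb E|Z'|^2\le|Z|^2+2\sigma Z\cdot(w(x)-w(y))+C\sigma^2(1+|Z|)\le(1+C\sigma^2)|Z|^2+C\sigma^2.\tag{20}$$
The function $t\alpha(t)$ is also $1$-Lipschitz. So on any $B_K$, the increment $U(x')-U(x)$ has mean $\eta(x)+O(\sigma)$ and bounded second moment.

We now improve (20) on $\mathcal G=\{\xi\le\delta\}$, for a small constant $\delta$. As functions of $(|p|,r)$, the quantities $\beta$ and $\eta$ are the mass of $(0,\infty)$ and the mean under the probability density proportional to
$$\exp\{-|t|/2-(t-r)^2/(2|p|^2)\}.$$
They are smooth near $(\ell,0)$. At $r=0$ they equal $1/2$ and $0$, whatever the value of $|p|$. At $(\ell,0)$,
$$\partial_r\beta=\operatorname{Cov}(1_{t>0},t)/\ell^2>0,\qquad\partial_r\eta=\operatorname{Var}(t)/\ell^2=b/a>0 .$$
Let $\omega=\partial_r\beta/\partial_r\eta$ at this point. Since $\ell$ ranges over a compact subset of $(0,\infty)$, we have $0<\omega\le C$. The gradient of $\beta-\omega\eta$ vanishes at $(\ell,0)$. Therefore
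$$|(\beta-\omega\eta)(x)-(\beta-\omega\eta)(y)|\le C\delta\sigma|Z|\qquad(x,y\in\mathcal G).$$

Put $E=\sigma(U(x)-U(y))$ and $Q=|Z|^2+\omega E^2$. By strong convexity, both $p(x)\cdot Z-E$ and $E-p(y)\cdot Z$ are at least $\sigma\rho|Z|^2/2$. In particular $|E|\le C|Z|$ on $\mathcal G$, and
$$Z\cdot(w(x)-w(y))\le-\tfrac12\sigma\rho(\beta(x)+\beta(y))|Z|^2-(\beta(x)-\beta(y))E .$$
Also $\mathbb E[E'^2]\le E^2+2\sigma E(\eta(x)-\eta(y))+C\sigma^2(1+|Z|)$. Take $\delta$ small enough that $\beta\ge1/4$ on $\mathcal G$. Adding these bounds, the terms linear in $E$ nearly cancel, and
$$\mathbb EQ'-Q\le-\sigma^2(\rho/2-C\delta)|Z|^2+C\sigma^2(1+|Z|)\le-c\sigma^2Q+C\sigma^2$$
for small $\delta$.

By (18), w.o.p. both chains lie in $\mathcal G$ at all jumps between $Cd$ and $d^{1.1}$. Use (20) for the first $Cd$ jumps. Then iterate the last inequality on the event that neither chain has left $\mathcal G$. This proves (19).

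### Step 4. Concentration

*For $x\in B_M$, $k\le d^{1.1}$ and $1$-Lipschitz $F$,*
$$\operatorname{Var}_xF(Y_k)\le C(1+k/d).\tag{21}$$

First let $k\le d$, with any starting point. Compare $Y$ with the chain $\bar Y_{j+1}=\bar Y_j+\sigma w(\bar Y_j)+\sigma z_j$, started at the same point and driven by independent standard Gaussians $z_j$. The proof of (20) gives a coupling with $\mathbb E|Y_k-\bar Y_k|^2\le C$. Moreover, $\bar Y_k$ is a $C$-Lipschitz function of $(z_j)_{j<k}$. The Gaussian Poincaré inequality gives $\operatorname{Var}F(Y_k)\le C$.

For general $k$, split the martingale $J^{k-j}F(Y_j)$ into blocks of at most $d$ jumps. The chain stays in some $B_K$ w.o.p. By (19), on $B_K$ each $J^iF$ is within $C$ of the $C$-Lipschitz function
$$y\mapsto\inf_{y'\in B_K}\{J^iF(y')+C|y-y'|\}.$$
So each block contributes at most $C$ to the variance, which proves (21).

### Step 5. Regularization

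Let $\Lambda=\log^2d$. *If $0\le\psi\le d$ and $U(x),U(y)\le d\Lambda$, then*
$$J^d\psi(x)\le\log J^de^\psi(y)+C\Lambda(|x-y|^2+\log d).\tag{22}$$

We use the shifted composition method of [1]. The sets $S_j=\{U\le(2d-j)\Lambda\}$ are convex. Since $|\nabla U|^2\le2U$, we have $|U(x)-U(y)|\le C\sqrt\Lambda\,|x-y|/\sigma$ on $S_0$.

Let $x,y\in S_0$ and $\kappa=\mathrm{KL}(J(x,\cdot)\|J(y,\cdot))$. The log density ratio of these two measures is an affine function with slope $(x-y)/\sigma^2$, plus a function bounded by $|U(x)-U(y)|$. Its integral against $J(x,\cdot)-J(y,\cdot)$ is at least $\kappa$. The measure $J(y,\cdot)$ is $\sigma^{-2}$-strongly log-concave. So the inequalities of Talagrand and Pinsker give
$$\kappa\le\big(|x-y|/\sigma+|U(x)-U(y)|\big)\sqrt{2\kappa},\qquad\text{hence}\qquad\kappa\le C\Lambda|x-y|^2/\sigma^2.\tag{23}$$

We prove by induction that, for $1\le j\le d$ and $x,y\in S_j$,
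$$J^j\psi(x)\le\log J^je^\psi(y)+u_j|x-y|^2+v_j .$$
For $j=1$, the entropy inequality and (23) give this with $u_1=C\Lambda/\sigma^2$ and $v_1=0$.

Given $x,y\in S_{j+1}$, put $\tilde x=y+(x-y)/(j+1)$, and couple the jumps $x'$ and $\tilde x'$ as in (20). Both land in $S_j$ except with probability at most $2e^{-\Lambda}/c_0$. Apply the induction hypothesis to $(x',\tilde x')$, and use $\psi\le d$ on the exceptional event. The entropy inequality gives
$$\mathbb E\log J^je^\psi(\tilde x')\le\log J^{j+1}e^\psi(y)+\mathrm{KL}(J(\tilde x,\cdot)\|J(y,\cdot)).$$
So the induction continues with
$$(j+1)^2u_{j+1}=(1+C\sigma^2)j^2u_j+C\Lambda/\sigma^2,\qquad v_{j+1}=v_j+C\sigma^2u_j+Cde^{-\Lambda}.$$
Thus $u_j\le C\Lambda/(\sigma^2j)$ and $v_d\le C\Lambda\log d$, which proves (22).

### Step 6. The mixing window

Fix $x\in B_M$, and consider $k=O(d\log d)$. Call $k$ *good* if $Y_k$ can be coupled with $Y^*\sim\pi$ so that $|Y_k-Y^*|\le\log^2d$ with probability at least $1-2/\log d$. The window bound follows from two claims.

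**(i)** *If $k\ge a\,t_x(1-\varepsilon)+Cd$, then $W_1(J^k(x,\cdot),\pi)\le2\log d$. In particular, $k$ is good.*

At time $n=t_x(1-\varepsilon)$, couple $X$ with a stationary chain $X^*$ so that they agree from then on with probability at least $\varepsilon$. Let $F$ be $1$-Lipschitz. W.o.p., $N_n\le k\le N_{d^2}$, and $|F(X_j^*)-\pi F|\le\log d$ for all $j\le d^2$. Hence $|F(Y_k)-\pi F|\le\log d$ with probability at least $\varepsilon/2$. By (21) and Chebyshev's inequality,
$$|\mathbb EF(Y_k)-\pi F|\le\log d+C\sqrt{\varepsilon^{-1}\log d}\le2\log d$$
for large $d$. Kantorovich duality and Markov's inequality prove (i).

**(ii)** *If $k$ is good, then $t_x(\varepsilon)\le k/a+Cd\log\log d$.*

Let $s=\log^7d$, and let $S$ be the set where the density of $Y_{k+d}$ relative to $\pi$ exceeds $e^s$. Then $\pi(S)\le e^{-s}$. Apply (22) to $\psi=s1_S$ at $(Y_k,Y^*)$, and average. Jensen's inequality and $\pi J^d\le\pi/c_0$ give
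$$s\,\mathbb P(Y_{k+d}\in S)\le o(s)+\log(1+1/c_0)+C\log^6d=o(s).$$

By (18), w.o.p. the $(k+d)$th acceptance occurs by time $n'=\lceil k/a+Cd\rceil$. Sum over its possible times and use the Markov property. Outside an event of probability $o(1)$, the law of $X_{n'}$ is then at most $n'e^s\pi$. By (17), the $L^2$ norm of this part falls to $O(1)$ within $Cd\log\log d$ further steps. Since $\operatorname{Gap}(P)\ge c/d$, another $d\log\log d$ steps make the total variation distance $o(1)$. This proves (ii).

### Step 7. The lower bound

Suppose that $t_x(1-\varepsilon)\le c_1d\log d$ for all $x\in B_M$. Take $k=\lceil c_1d\log d+Cd\rceil$. By (i) and $\pi(B_M^c)\le e^{-d/2}$,
$$\sum_i\operatorname{Var}_{\tilde\pi}(J^kx_i)\le C\log^2d .$$
On the other hand, $\Sigma=\sum_i\operatorname{Var}_{\tilde\pi}x_i\ge c_0d$, and $\mathbb E|Y_1-Y_0|^2\le C$. The spectral theorem and Jensen's inequality show that the same sum is at least
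$$\Sigma(1-C/\Sigma)^{2k}\ge c_0d\,e^{-Ck/d}.$$
This is a contradiction for small $c_1$.

### Step 8. The standard Gaussian

Write $x=|x|e$ with $|e|=1$. Let $S(y)$ be either $e\cdot y$ or $r(y)/\sigma=\sigma(d-|y|^2)/2$. By Step 3, on $B_K$ one jump changes $S$ by an amount with second moment $O(\sigma^2)$ and mean
$$-\sigma^2\theta(y)S(y)+O(\sigma^2).$$
Here $\theta=\beta$ in the first case and $\theta=\eta/r$ in the second. In both cases $\theta=\theta_*+O(\xi)$, with $\theta_*=1/2$ and $\theta_*=b/a$ respectively. This follows from smoothness on $\mathcal G$, and from $|r|\ge\ell\xi/2$ outside $\mathcal G$.

Let $k=O(d\log d)$. Stop the chain if $\xi(Y_j)$ exceeds $Ce^{-cj/d}+d^{-1/4}$. By (18), w.o.p. this does not happen before jump $k$. Before stopping,
$$\Pi_k=\prod_{j<k}(1-\sigma^2\theta(Y_j))\asymp e^{-\theta_*\sigma^2k}.$$
The $j$th increment of $S(Y_j)/\Pi_j$ has conditional mean $O(\sigma^2e^{\theta_*\sigma^2j})$ and conditional variance $O(\sigma^2e^{2\theta_*\sigma^2j})$. Summing gives, w.o.p.,
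$$S(Y_k)=\Pi_kS(x)+\mathcal R_k,\qquad\mathbb E\mathcal R_k^2\le C.\tag{24}$$

Let $k_*$ be the larger of the two values of $\log_+|S(x)|/(\theta_*\sigma^2)$. At $k=\lceil k_*\rceil$, both statistics are bounded in $L^2$. The law of $Y_k$ is invariant under rotations fixing $e$. Couple it with a Gaussian having the same direction orthogonal to $e$. This shows that $k$ is good, so (ii) gives $t_x(\varepsilon)\le k_*/a+Cd\log\log d$.

Conversely, at any good $k$ both statistics are $O(\log^2d)$ with probability $1-o(1)$. By (24), $k\ge k_*-Cd\log\log d$. So (i) gives $t_x(1-\varepsilon)\ge k_*/a-Cd\log\log d$. Substituting $\sigma^2=\ell^2/d$ gives the stated formula. ∎
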